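\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Dk}{\mathbf{D}_\kappa}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the rectifiability of line defects]{A short proof of the rectifiability of line defects in liquid crystals with variable degree of orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alper \cite{Alper} showed that the H\"older curves in the defect set of a minimizer of the modified Ericksen energy have finite length.
His argument rests on the discrete Reifenberg theorem of Naber and Valtorta and on the frequency pinching estimate of De Lellis, Marchese, Spadaro and Valtorta.
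We give a short proof that needs neither.
Almgren's classical formula controls the area of a triangle with vertices in the defect set, and an elementary lemma about polygons turns this into a bound for the length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular Sets of Minimizing Maps}

Hardt and Lin \cite{HL90} described the singular set of an energy-minimizing map from $\mathbf{B}^4$ to $\mathbf{S}^2$ in terms of points and H\"older curves.
Such a description says nothing about length, since a H\"older curve may be a snowflake.
Rectifiability of singular sets was proved by Simon \cite{Simon} for analytic targets, and by Naber and Valtorta \cite{NV} for smooth ones.
The method of \cite{NV} bounds Jones' $\beta_2$-numbers by the drop of a monotone quantity and then applies a discrete Reifenberg theorem; see \cite{DV} for a recent exposition.
De Lellis, Marchese, Spadaro and Valtorta \cite{DLMSV} adapted it to Almgren's frequency, by smoothing the frequency and estimating its variation in space.
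For some related two-valued problems, excess decay arguments give finer regularity at the price of a longer analysis \cite{KW,LPZ}.

For liquid crystals with variable degree of orientation, the analogue of \cite{HL90} is due to Alper, Hardt and Lin \cite{AHL}.
Alper \cite{Alper} then used the method of \cite{NV,DLMSV} to show that the curves found in \cite{AHL} have finite length.
We know of no other proof of this fact. The purpose of this article is to derive it directly from the classical frequency formula.

\subsection{The Modified Ericksen Model}

In Ericksen's theory \cite{Ericksen}, a nematic liquid crystal in $\Omega\subset\R^3$ is described by a degree of orientation $s$, here nonnegative, and a unit director $n$.
With the one-constant approximation, the elastic energy density is $\kappa|\nabla s|^2+s^2|\nabla n|^2$. We fix $\kappa>1$.
Lin \cite{Lin89,Lin91} treated this as the Dirichlet density of a map into a cone.
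Hardt and Lin \cite{HL93} identified $n$ with $-n$, which makes line defects possible.
The configuration is then the map $u=(\sqrt{\kappa-1}\,s,[sn])$ into
\[
\Dk=\left\{(z,[y]) \,:\, y\in\R^3,\ z=\sqrt{\kappa-1}\,|y|\right\},\qquad [y]=\{y,-y\},
\]
a cone over $\mathbf{RP}^2$. The \emph{defect set} is the preimage $Z=u^{-1}\{0\}$ of the vertex.

By a \emph{minimizer} we mean an energy-minimizing harmonic map into $\Dk$, defined on a connected open subset of $\R^3$ and not identically zero.
As in the theorems of \cite{AHL} and \cite{Alper}, the bulk potential is omitted.

\subsection{The Main Result}

The following two statements are Theorems 1.1 and 1.2 of \cite{Alper}.
We write $N(b,0^+)$ for the vanishing order of $u$ at $b$, defined in Section \ref{SecVar}.

\begin{theorem}\label{ThmLocal}
Let $u:\Omega\to\Dk$ be a minimizer and let $b\in Z$.
There are positive constants $K_0$, $d_0$, $C_0$, depending only on $\kappa$ and $N(b,0^+)$, and an open neighborhood $\mathcal{O}\subset\Omega$ of $b$, with the following properties.
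\begin{enumerate}[(i)]
\item The set $Z\cap\mathcal{O}\setminus\{b\}$ is a disjoint union of embedded H\"older arcs $\Gamma_1,\dots,\Gamma_{2m}$, each running from $b$ to $\partial\mathcal{O}$, and $0\le 2m\le K_0$.
\item If $i\ne j$ and $r$ is small, then
$\operatorname{dist}(\Gamma_i\cap\partial B_r(b),\Gamma_j\cap\partial B_r(b))\ge d_0r/2$.
\item $\Hm(\Gamma_i)<C_0\operatorname{diam}\mathcal{O}$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmMain}
Let $u:\Omega\to\Dk$ be a minimizer and let $K\subset\Omega$ be compact.
Then $Z\cap K=S\cap K$, where $S\subset Z$ is a finite union of isolated points and of embedded Lipschitz arcs that meet only at endpoints.
In particular, the curves are H\"older continuous, have finite length and have finitely many crossings, and $Z\cap K$ is rectifiable.
\end{theorem}

Parts (i) and (ii) of Theorem \ref{ThmLocal} are the earlier theorem of \cite{AHL}. They are the starting point of \cite{Alper} and of this article.
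The contribution of \cite{Alper} is part (iii) and its consequence, Theorem \ref{ThmMain}.

\subsection{The Plan of the Proof}

There are two steps. In Sections \ref{SecVar} and \ref{SecDist} we show that the squared area of a triangle with vertices in $Z$ is bounded by the drop of the frequency at its vertices.
The underlying idea comes from \cite{NV,DLMSV}: approximate homogeneity about two points gives approximate translation invariance, and compactness rules this out in two independent directions.
We make two changes. First, we work with the scalar function $|u|$ and discard all multiples of $|u|$. The frequencies at different points then never have to be compared, so no smoothing or pinching estimate is needed.
Second, we integrate over balls rather than annuli, which removes the need for unique continuation.

In Section \ref{SecLength} we inscribe a polygon with equal sides in a defect line and repeatedly delete every other vertex.
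The length lost at a vertex is quadratic in the turning angle, so it is bounded by a frequency drop.
After averaging over the choice of the vertices that are kept, these drops telescope.
This replaces the $\beta_2$-numbers, the inductive covering and the discrete Reifenberg theorem.
The principle that square-summable flatness controls length is due to Jones \cite{Jones}; see also \cite{BJ,Toro,DT}.
Measuring flatness by triples of points, and summing the defect in the triangle inequality over dyadic polygons and their shifts, are familiar from that literature; see in particular \cite{Leger,Schul}.
We use none of these theorems and prove the special case that we need.

Sections \ref{SecTop} and \ref{SecFinal} conclude by summing a geometric series around $b$, as in \cite{Alper}.
The results that we quote are collected in Lemma \ref{LemBasic} and Theorem \ref{ThmAHL}. All of them are in \cite{AHL}, and none bounds a length. No result of \cite{Alper} is used.

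\section{Variational formulas and a Weiss-type estimate}\label{SecVar}

Let $u:\Omega\to\Dk$ be a minimizer and let $f=|u|$ be its distance from the vertex. We write $B_r=B_r(0)$.

\begin{definition}
For $\overline{B_r(a)}\subset\Omega$, set
\[
D(a,r)=\int_{B_r(a)}|\nabla u|^2,\qquad
H(a,r)=\int_{\partial B_r(a)}f^2,\qquad
N(a,r)=\frac{rD(a,r)}{H(a,r)},
\]
and define the \emph{averaged frequency drop}
\[
W(a,r)=\frac1r\int_0^r\bigl(N(a,r)-N(a,t)\bigr)\dd t .
\]
\end{definition}

A subscript will indicate the map when necessary.
Translations, rotations and dilations of the domain preserve minimality, as does multiplication of $u$ by a positive constant. The quantities $N$ and $W$ are invariant under these operations.
The next lemma goes back to \cite{Lin89,Lin91}; see \cite[Lemmas 2.2, 2.7, 2.8 and 2.11]{AHL}.

\begin{lemma}\label{LemBasic}
\begin{enumerate}[(a)]
\item A minimizer is continuous, and its zero set has Hausdorff dimension at most $1$. In particular $H>0$.
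\item A sequence of minimizers that is bounded in $H^1$ on a ball has a subsequence converging locally uniformly and strongly in $H^1_{\mathrm{loc}}$. The limit is a minimizer or is identically zero.
\item The functions $D$ and $H$ are locally absolutely continuous in $r$, and for almost every $r$,
\[
D=\int_{\partial B_r(a)}f\,\partial_rf,\qquad
H'=\frac{2H}{r}+2D,\qquad
D'=\frac Dr+2\int_{\partial B_r(a)}|\partial_ru|^2 .
\]
If $N(a,\cdot)$ is constant, then $u$ is homogeneous of that degree about $a$.
\end{enumerate}
\end{lemma}

Write $X_af(x)=(x-a)\cdot\nabla f(x)$. From (c) and $|\partial_ru|\ge|\partial_rf|$ we obtain
\begin{gather}
\bigl(\log(r^{-2}H)\bigr)'=\frac{2N}{r},\label{EqDoubling}\\
N'=\frac{2r}{H}\int_{\partial B_r(a)}|\partial_ru|^2-\frac{2N^2}{r}
\ \ge\ \frac{2}{rH}\int_{\partial B_r(a)}(X_af-Nf)^2 .\label{EqAlmgren}
\end{gather}
Thus $H$ and $N$ are nondecreasing in $r$, and the limit $N(a,0^+)$ exists.

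Fubini's theorem gives $W(a,r)=\int_0^r(t/r)N'(a,t)\dd t$.
For fixed $t$, the ratios $t/(2^{-j}r)$ that do not exceed $1$ have sum at most $2$. Hence
\begin{equation}\label{EqSum}
\sum_{j\ge0}W(a,2^{-j}r)\le2\bigl(N(a,r)-N(a,0^+)\bigr).
\end{equation}

The following is a variant of the Weiss-type estimate of \cite{DLMSV}.

\begin{lemma}\label{LemWeiss}
If $N(a,r)\le1$, then
\[
\int_{B_r(a)}\bigl(X_af-N(a,r)f\bigr)^2\le\tfrac32\,r\,H(a,r)\,W(a,r).
\]
\end{lemma}

\begin{proof}
We suppress $a$ in $N$ and $H$. For almost every $t<r$, the function $X_af-N(t)f$ is orthogonal to $f$ on $\partial B_t(a)$, by the first identity in Lemma \ref{LemBasic}(c). So \eqref{EqAlmgren} gives
\[
\int_{\partial B_t(a)}\bigl(X_af-N(r)f\bigr)^2
\le H(t)\Bigl[\tfrac t2N'(t)+\bigl(N(r)-N(t)\bigr)^2\Bigr].
\]
Use $H(t)\le H(r)$ and $0\le N(r)-N(t)\le1$, and integrate over $t\in(0,r)$.
\end{proof}

\section{Distortion bound for three points}\label{SecDist}

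\begin{lemma}\label{LemThree}
There is a constant $C_1=C_1(\kappa)\ge1$ with the following property.
Let $a_0,a_1,a_2\in Z$ have mutual distances at most $r$, and suppose that $\overline{B_{4r}(a_i)}\subset\Omega$ and $N(a_i,4r)\le1$ for each $i$. Then
\[
|(a_1-a_0)\times(a_2-a_0)|^2\le C_1r^4\sum_{i=0}^2W(a_i,2r).
\]
\end{lemma}

\begin{proof}
Normalize so that $a_0=0$, $r=1$ and $H(0,4)=1$. Define a seminorm on $\R^3$ by
\[
\sigma(e)=\min_{\lambda\in\R}\|e\cdot\nabla f-\lambda f\|_{L^2(B_1)} .
\]

\textbf{Step 1.} \emph{There is $c=c(\kappa)>0$ such that every plane through the origin contains a unit vector $e$ with $\sigma(e)\ge c$.}

Otherwise, after rotations, there are minimizers $u_j$ with $u_j(0)=0$, $H_{u_j}(0,4)=1$ and $N_{u_j}(0,4)\le1$, and numbers $\lambda_{j,k}$, such that $f_j=|u_j|$ satisfies
\[
\|\partial_kf_j-\lambda_{j,k}f_j\|_{L^2(B_1)}\to0,\qquad k=1,2 .
\]
The $u_j$ are bounded in $H^1(B_4)$, and $H_{u_j}(0,t)\ge(t/4)^4$ for $t\le4$ by \eqref{EqDoubling}.
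So $\|f_j\|_{L^2(B_1)}$ is bounded below, and the $\lambda_{j,k}$ are bounded.
By Lemma \ref{LemBasic}(b), a subsequence converges to a minimizer $v$ with $v(0)=0$ and $\partial_k|v|=\lambda_k|v|$ in $B_1$, for $k=1,2$ and some constants $\lambda_k$.
The continuous function $\exp(-\lambda_1x_1-\lambda_2x_2)|v|$ then depends only on $x_3$ in $B_1$.
Hence $v$ vanishes on the disk $B_1\cap\{x_3=0\}$, which contradicts Lemma \ref{LemBasic}(a).

\textbf{Step 2.} Put $W_i=W(a_i,2)$. Since $H$ is monotone and $B_3(a_i)\subset B_4$,
\[
H(a_i,2)\le\int_{B_3(a_i)}f^2\le\int_{B_4}f^2\le4 .
\]
Since $B_1\subset B_2(a_i)$, Lemma \ref{LemWeiss} gives
$\|X_{a_i}f-N(a_i,2)f\|_{L^2(B_1)}^2\le12W_i$.
Now $X_{a_0}f-X_{a_i}f=a_i\cdot\nabla f$, so subtraction yields
\[
\sigma(a_i)\le\sqrt{12W_0}+\sqrt{12W_i},\qquad i=1,2 .
\]
We may assume $a_1\times a_2\ne0$. Let $e=t_1a_1+t_2a_2$ be the unit vector given by Step 1.
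Taking cross products with $a_2$ and $a_1$ shows that $|t_i|\,|a_1\times a_2|\le1$. Therefore
\[
c\,|a_1\times a_2|\le\sigma(e)\,|a_1\times a_2|\le\sigma(a_1)+\sigma(a_2)\le\bigl(72(W_0+W_1+W_2)\bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{Length estimate}\label{SecLength}

We begin with a lemma of Euclidean geometry. In it, $k$ ranges over $1,2,4,8,\dots$, and $\epsilon=10^{-9}$.

\begin{lemma}\label{LemPolygon}
Let $x_0,\dots,x_n\in\R^3$ satisfy $|x_{i+1}-x_i|=1$ and $|x_{i+2}-x_i|\ge1$.
Suppose there are numbers $w_i(k)\ge0$ such that $\sum_kw_i(k)\le\epsilon$ for each $i$, and
\begin{equation}\label{EqTriples}
|(x_{i+k}-x_i)\times(x_{i+2k}-x_{i+k})|^2\le k^4\bigl(w_i(k)+w_{i+k}(k)+w_{i+2k}(k)\bigr)
\end{equation}
whenever $0\le i\le n-2k$. Then $|x_n-x_0|\ge0.9\,n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\le1$ being trivial.
The hypotheses pass to any block of consecutive points, so we may assume the conclusion for all shorter blocks.
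Let $M$ be the largest power of two not exceeding $\max\{1,n/100\}$. Then $M-1\le n/100$ and $n<200M$.
Put $v_{i,k}=x_{i+k}-x_i$, and let $\theta_{i,k}$ be the angle between $v_{i,k}$ and $v_{i+k,k}$.

\textbf{Angles.} Let $k\le M$ and $0\le i\le n-2k$.
We claim that $v_{i,k}$ and $v_{i+k,k}$ have lengths in $[0.9k,k]$, and that $\theta_{i,k}\le2\pi/3$.
For $k=1$ this is the hypothesis.
For $k>1$ we have $2k<n$, so induction gives the bounds on the lengths, and also $|v_{i,k}+v_{i+k,k}|\ge1.8k$, which forces the angle to be acute.
Since $\theta\le3\sin\theta$ on $[0,2\pi/3]$ and $9/0.9^4<14$, it follows from \eqref{EqTriples} that
\begin{equation}\label{EqAngle}
\theta_{i,k}^2\le14\bigl(w_i(k)+w_{i+k}(k)+w_{i+2k}(k)\bigr)\le42\epsilon .
\end{equation}

\textbf{Averaging.} Consider the following sums, whose terms are nonnegative:
\[
F_k=\frac1k\sum_{i=0}^{n-k}\bigl(k-|v_{i,k}|\bigr).
\]
We have $F_1=0$. Let $2k\le M$. Projecting onto the bisector of $v_{i,k}$ and $v_{i+k,k}$ gives
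\[
|v_{i,2k}|\ge\bigl(|v_{i,k}|+|v_{i+k,k}|\bigr)\cos\frac{\theta_{i,k}}2
\ge|v_{i,k}|+|v_{i+k,k}|-\frac k4\,\theta_{i,k}^2 .
\]
Subtract both sides from $2k$, sum over $i$, and divide by $2k$. By \eqref{EqAngle},
\[
F_{2k}\le F_k+\frac18\sum_{i=0}^{n-2k}\theta_{i,k}^2\le F_k+6\sum_{i=0}^nw_i(k).
\]
Summing over $k$, we find $F_M\le6\epsilon(n+1)\le n/100$.

\textbf{The coarsest polygon.} Split the sum defining $F_M$ according to the residue of $i$ modulo $M$.
For some $p\in\{0,\dots,M-1\}$, the terms with $i\equiv p$ add up to at most $F_M$.
Let $q\le n$ be the last index congruent to $p$. Both $p$ and $n-q$ are at most $n/100$, so the polygon $x_p,x_{p+M},\dots,x_q$ has length at least
\[
q-p-F_M\ge0.97\,n .
\]
It has fewer than $200$ sides. By \eqref{EqAngle}, each side makes an angle of at most $200\sqrt{42\epsilon}<0.1$ with the first one.
Projecting onto the first side gives $|x_q-x_p|\ge0.99\cdot0.97\,n$. Hence
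\[
|x_n-x_0|\ge|x_q-x_p|-0.02\,n\ge0.9\,n .\qedhere
\]
\end{proof}

We now apply this to the defect set. Fix $\delta=\epsilon/(32C_1)$, which depends only on $\kappa$.

\begin{lemma}\label{LemLength}
Suppose that $\overline{B_{17t}(y)}\subset\Omega$ and that
\begin{equation}\label{EqSmall}
N(z,16t)\le1,\qquad N(z,16t)-N(z,0^+)\le\delta\qquad\text{for all }z\in Z\cap\overline{B_t(y)} .
\end{equation}
Let $\Gamma\subset Z\cap\overline{B_t(y)}$ be an embedded arc with endpoints $a$ and $a'$.
\begin{enumerate}[(a)]
\item $\Hm(\Gamma)\le\frac{10}9|a-a'|$.
\item If $y\in\Gamma$ and $a,a'\in\partial B_t(y)$, then $Z\cap B_{t/4}(y)\subset\Gamma$. Consequently $\Hm(Z\cap B_{t/4}(y))\le3t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order $\Gamma$ from $a$ to $a'$, fix $\rho\in(0,t)$, and put $y_0=a$.
As long as $|y_i-a'|>\rho$, let $y_{i+1}$ be the last point of $\Gamma$ in $\overline{B_\rho(y_i)}$.
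Then $|y_{i+1}-y_i|=\rho$, and $|y_j-y_i|>\rho$ for $j\ge i+2$.
Since $\Gamma$ is compact, the process stops at some $y_n$ with $|y_n-a'|\le\rho$.

Let $l\le n$ satisfy $l\rho\le4t$. We apply Lemma \ref{LemPolygon} to $x_i=y_i/\rho$, $0\le i\le l$, with
\[
w_i(k)=16C_1W(y_i,4k\rho)\quad\text{if }2k\le l,\qquad w_i(k)=0\quad\text{otherwise}.
\]
Condition \eqref{EqTriples} is Lemma \ref{LemThree} with $r=2k\rho\le4t$.
By \eqref{EqSum} and \eqref{EqSmall}, $\sum_kw_i(k)\le32C_1\delta=\epsilon$. Thus
\[
l\rho\le\tfrac{10}9|y_l-y_0|\le\tfrac{20}9t<3t .
\]
The interval $[3t,4t]$ contains a multiple of $\rho$, so this forces $n\rho<3t$.
We may therefore take $l=n$, and we obtain $n\rho\le\frac{10}9(|a-a'|+\rho)$.

The polygon $y_0,\dots,y_n,a'$ lies within distance $\rho$ of $\Gamma$ and has length at most $\frac{10}9|a-a'|+3\rho$.
Parametrize it with constant speed and let $\rho\to0$.
The Arzel\`a--Ascoli theorem gives a path in $\Gamma$ from $a$ to $a'$ of length at most $\frac{10}9|a-a'|$.
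Since $\Gamma$ is an arc, this path covers it.

(b) Suppose $z\in Z\cap B_{t/4}(y)\setminus\Gamma$. Let $z'$ be a nearest point of $\Gamma$, and let $d=|z-z'|$.
Then $0<d<t/4$ and $|z'-y|<t/2$, so $a$ and $a'$ lie outside $\overline{B_d(z')}$.
Hence $\Gamma$ meets $\partial B_d(z')$ at a point $z_-$ before $z'$ and at a point $z_+$ after $z'$.
The subarc between them has measure at least $2d$, so $|z_+-z_-|\ge1.8d$ by (a). Also $|z-z_\pm|\ge d$, by the choice of $z'$.

The triangle $z,z_-,z_+$ is thus inscribed in a sphere of radius $d$ and has sides at least $d$.
Its area is the product of its sides divided by four times its circumradius, and so is at least $d^2/4$.
Lemma \ref{LemThree} with $r=2d$ now gives $d^4/4\le C_1(2d)^4\cdot3\delta=\frac32\epsilon d^4$, which is false.
The measure bound follows from (a).
\end{proof}

\section{Topological Structure}\label{SecTop}

Let $\alpha=1/(2\sqrt\kappa)$, and note that $\alpha<1/2$. We quote two results of Alper, Hardt and Lin.

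\begin{theorem}[{\cite[Lemma 3.1 and Theorem 5.2]{AHL}}]\label{ThmAHL}
\leavevmode
\begin{enumerate}[(a)]
\item A nonconstant homogeneous minimizer on $\R^3$ that depends on only two variables has degree $\alpha$.
\item For every minimizer $u:\Omega\to\Dk$ and every $b\in Z$, there is an open neighborhood $\mathcal{O}\subset\Omega$ of $b$ satisfying (i) and (ii) of Theorem \ref{ThmLocal}, with $K_0$ and $d_0$ depending only on $\kappa$ and $N(b,0^+)$.
\end{enumerate}
\end{theorem}

To verify \eqref{EqSmall} we need two bounds for the frequency. They are essentially contained in \cite{AHL}, and we include the standard blow-up argument.

\begin{lemma}\label{LemFreq}
Let $b\in Z$ and $\Lambda=N(b,0^+)$.
\begin{enumerate}[(a)]
\item If $b$ is not isolated in $Z$, then $\Lambda\ge\alpha$.
\item There is $\eta=\eta(\kappa,\Lambda)\in(0,1)$ such that $N(z,\eta|z-b|)\le\alpha+\delta$ for all $z\in Z\setminus\{b\}$ sufficiently close to $b$.
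\end{enumerate}
\end{lemma}

\begin{proof}
Consider minimizers $u_j$ with zeros $b_j\ne z_j$ such that $N_{u_j}(b_j,0^+)=\Lambda$.
Suppose that $r_j=|z_j-b_j|$ is so small that $N_{u_j}(b_j,jr_j)$ is defined and at most $\Lambda+1/j$.
Normalize so that $b_j=0$, $r_j=1$ and $H_{u_j}(0,1)=1$.
By \eqref{EqDoubling}, the $u_j$ are eventually bounded in $H^1$ on each ball.
Along a subsequence, they converge to a minimizer $v$ on $\R^3$, and $z_j$ converges to a zero $e$ of $v$ with $|e|=1$.
Frequencies pass to the limit, so $N_v(0,\cdot)\equiv\Lambda$, and $v$ is homogeneous of degree $\Lambda$.

In the same way, the normalized dilations of $v$ about $e$ subconverge to a minimizer that vanishes at the origin and is homogeneous of degree $N_v(e,0^+)$.
This limit is invariant under translations along $e$, as one sees by letting $r\to0$ in
\[
v\bigl(e+r(x+\tau e)\bigr)=(1+r\tau)^\Lambda\,v\Bigl(e+\frac{rx}{1+r\tau}\Bigr).
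\]
Hence $N_v(e,0^+)=\alpha$ by Theorem \ref{ThmAHL}(a).

For (a), take $u_j=u$, $b_j=b$, and zeros $z_j$ tending to $b$ fast enough. By monotonicity and homogeneity,
\[
\alpha\le N_v(e,r)=N_v(e/r,1)\to N_v(0,1)=\Lambda\qquad\text{as }r\to\infty .
\]

For (b), suppose that $\eta=1/j$ fails for every $j\ge2$.
Then we can choose $u_j,b_j,z_j$ as above with $N_{u_j}(z_j,r_j/j)>\alpha+\delta$.
By monotonicity, $N_v(e,r)\ge\alpha+\delta$ for every $r>0$. This contradicts $N_v(e,0^+)=\alpha$.
\end{proof}

\section{Proof of the Main Result}\label{SecFinal}

\begin{proof}[Proof of Theorem \ref{ThmLocal}]
Let $\mathcal{O}'$ be a neighborhood of $b$ given by Theorem \ref{ThmAHL}(b), and let $\eta$ be given by Lemma \ref{LemFreq}(b).
Choose $R>0$ so that $B_{4R}(b)\subset\mathcal{O}'$ and the conclusion of Lemma \ref{LemFreq}(b) holds for $0<|z-b|<2R$.

Let $y\in Z$ with $0<|y-b|\le R$, and put $t=\eta|y-b|/32$. Then $\overline{B_{17t}(y)}\subset B_{2R}(b)$.
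Every $z\in Z\cap\overline{B_t(y)}$ satisfies $16t\le\eta|z-b|$. It also lies on one of the arcs in $\mathcal{O}'$, so it is not isolated.
Lemma \ref{LemFreq} therefore gives
\[
\alpha\le N(z,0^+)\le N(z,16t)\le\alpha+\delta\le1,
\]
and \eqref{EqSmall} holds.
The arc through $y$ runs from $b$ to $\partial\mathcal{O}'$, so it leaves $B_t(y)$ in both directions.
Applying Lemma \ref{LemLength}(b) to the subarc between the two first exit points, we get
\begin{equation}\label{EqBall}
\Hm\bigl(Z\cap B_{\eta|y-b|/128}(y)\bigr)\le\eta|y-b| .
\end{equation}

For $r\le R$, the set $Z\cap\{r/2<|x-b|\le r\}$ can be covered by at most $C\eta^{-3}$ balls of radius $\eta r/256$ with centers in this set, where $C$ is an absolute constant.
By \eqref{EqBall}, its measure is at most $C\eta^{-2}r$. Summing over the radii $r,r/2,r/4,\dots$ gives
\begin{equation}\label{EqGrowth}
\Hm\bigl(Z\cap\overline{B_r(b)}\bigr)\le2C\eta^{-2}r\qquad\text{for all }r\le R .
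\end{equation}

Finally, apply Theorem \ref{ThmAHL}(b) to the restriction of $u$ to $B_{R/2}(b)$.
This gives a neighborhood $\mathcal{O}$ satisfying (i) and (ii), with $\operatorname{diam}\mathcal{O}\le R$.
Taking $r=\operatorname{diam}\mathcal{O}$ in \eqref{EqGrowth} proves (iii) with $C_0=3C\eta^{-2}$, which depends only on $\kappa$ and $N(b,0^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For $b\in Z\cap K$, let $S_b$ consist of $b$ and a compact initial piece, inside $\mathcal{O}$, of each arc in Theorem \ref{ThmLocal}.
This is a neighborhood of $b$ in $Z$, so finitely many of the $S_b$ cover $Z\cap K$.
Let $S$ be their union, and let $V$ be the finite set formed by their centers and the endpoints of their arcs.

The points of $V$ cut these arcs into finitely many open subarcs.
Each subarc is connected, open in $Z$, and closed in $Z\setminus V$, so it is a component of $Z\setminus V$.
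Any two of them therefore coincide or are disjoint.
Thus $S$ is a finite union of isolated points and of embedded arcs that meet only at endpoints.

Each of these arcs has finite $\Hm$-measure by Theorem \ref{ThmLocal}(iii).
The measure of a subarc is at least the distance between its endpoints, so parametrizing an arc by the measure of its initial pieces gives a $1$-Lipschitz parametrization.
\end{proof}

\end{document}
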